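\documentclass[reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\OO}{\mc{O}}
\newcommand{\Kgnb}[1]{\overline{\mathcal{M}}_{#1}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ord}{\operatorname{ord}}

\title[Rationally connected families of curves]
{Higher Fano manifolds and rationally connected families of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a complex projective manifold with nef second Chern
character, and let $M$ be a component of the space of free rational
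curves of anticanonical degree $e\geq 3$.  The fibers of the maximal
rationally connected fibration of $M$ have dimension greater than
$\sqrt{e}-\frac12$.  Our precise bound is optimal for a set of $e$ of
density one, and within one of optimal for every $e$.  For Fano
manifolds with positive second Chern character, the dimension grows
linearly in $e$.
\end{abstract}

\maketitle

\section{Introduction} \label{sec-intro}

Positivity of $c_1(T_X)$ produces rational curves on $X$.  De Jong and
Starr showed that positivity of $\ch_2(T_X)$ produces rational curves
on certain spaces of rational curves on $X$, and they asked when these
spaces are rationally connected,~\cite{dJS}.  We bound from below the
dimension of their rationally connected part.  The bound holds for
every component containing a free curve, and it is essentially
optimal.  Throughout, $X$ is a smooth, connected, complex projective
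variety of dimension $n$.

\begin{defn} \label{defn-1}
A real cycle class of codimension $2$ on $X$ is \emph{nef} if it has
nonnegative degree on every surface in $X$.  If $X$ is Fano, the class
$\ch_2(T_X)=\frac12(c_1(T_X)^2-2c_2(T_X))$ is \emph{positive} if
$\ch_2(T_X)-\frac{\tau}{2}c_1(T_X)^2$ is nef for some $\tau>0$.
\end{defn}

Let $M$ be an irreducible component of the coarse moduli space of
$\Kgnb{0,0}(X)$ whose general point is a free map $\PP^1\to X$.
Denote by $e$ the $(-K_X)$-degree of this map, so that $e\geq 2$ and
$\dim M=n+e-3$.  Denote by $M\dashrightarrow R$ the maximal rationally
connected (MRC) fibration of a resolution of $M$, with $R$ smooth and
projective, and set
$$
s=\dim M-\dim R.
$$
Thus $M$ is uniruled if and only if $s\geq 1$.

\begin{thm} \label{thm-main}
If $\ch_2(T_X)$ is nef and $e\geq 3$, then
$$
e\leq s(s-1)+\min(2s,6).
$$
In particular $s>\sqrt{e}-\frac12$.

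If moreover $X$ is Fano, $n\geq 2$, and
$\ch_2(T_X)-\frac{\tau}{2}c_1(T_X)^2$ is nef with $0<\tau\leq 1$, then
$$
e+\tau e^2\leq s(s-1)+\min(2s,6).
$$
In particular $s\geq \sqrt{\tau}\,e$.
\end{thm}

\begin{prop} \label{prop-sharp}
For every $e\geq 5$ there are a Fano manifold $X$ with $\ch_2(T_X)$ nef
and a component $M$ of degree $e$ for which $s$ is the least positive
integer satisfying $e\leq s(s-1)$.
\end{prop}

The main theorem of~\cite{dJS} gives $s\geq 1$ when $X$ is Fano,
$\ch_2(T_X)$ is nef, and a general point of $M$ lies on a complete
curve of maps with irreducible domain.  Araujo and Castravet treat
\emph{minimal} families, those for which the irreducible curves through
a general point form a proper variety.  They prove that the components
of this variety are Fano,~\cite{AC}.  This is stronger than
Theorem~\ref{thm-main} where it applies, but it requires $e\leq n+1$.
The results on higher Chern characters in \cite{Su1}, \cite{Na} and
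\cite{Su2} also rest on minimal families.  In higher degree, the MRC
fibration has been determined for particular manifolds, see for
instance \cite{Cas} and \cite{dJSlow}.

The proof compares two bounds for the degree of a tangent bundle on a
complete family of curves through a general point.  The lower bound
starts from Riemann-Roch, as in \cite{Dr}, \cite{dJSdiv} and \cite{AC}.
To limit the reducible members of the family we contract part of the
boundary.  This idea is from \cite{dJS}, which uses the contraction of
\cite{CHS} and \cite{Pa}.  We use instead a weighted projective bundle
of pointed quasi-maps, cf.~\cite{MuMu}.  Some boundary divisors
survive, and the moduli space may be obstructed along them.  We show
that they give two estimates with opposite error terms, and we take
the average.  The upper bound comes from filtering the tangent space
of an MRC fiber by order of vanishing at the marked point.  It is
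similar in spirit to the bounds on the algebraic rank of a foliation
in~\cite{AD}.

The same averaging settles the case $e=2$, which we need for the
second half of the theorem.

\begin{prop} \label{prop-two}
If $\ch_2(T_X)$ is nef and $e=2$, then every point of $M$ is a free map
with irreducible domain, $M$ is smooth, and the universal curve is a
finite \'etale cover of $X$.  If $n\geq 2$, then $\ch_2(T_X)$ has
degree $0$ on some surface.
\end{prop}

The application to rational surfaces uses only the inequality
$s\geq 1$.

\begin{cor} \label{cor-surf}
If $\ch_2(T_X)$ is nef, then either every free rational curve in $X$
lies on a rational surface, or $X$ is a smooth $\PP^1$-fibration over a
manifold that is not uniruled.
\end{cor}

Section~\ref{sec-pf} proves Theorem~\ref{thm-main},
Proposition~\ref{prop-two} and Corollary~\ref{cor-surf}.
Section~\ref{sec-ex} recalls some manifolds to which they apply, and
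Section~\ref{sec-sharp} proves Proposition~\ref{prop-sharp}.
Section~\ref{sec-spec} discusses two things we do not prove: that the
term $\min(2s,6)$ can be dropped, and that $M$ is rationally connected
when $\ch_2(T_X)$ is positive.

\section{Proof of the theorem} \label{sec-pf}

We use the standard facts on free curves in \cite[II.3]{K}.  In
particular, every nonconstant map $\PP^1\to X$ through a very general
point of $X$ is free.  We also use two theorems.  The MRC quotient $R$
is not uniruled, \cite[Corollary 1.4]{GHS}.  And if a curve in a
projective manifold has negative canonical degree, then every point of
it lies on a rational curve, \cite{MM}.  Together they show that $K_R$
has nonnegative degree on every irreducible curve through a very
general point of $R$.

All our families of curves have the following form.  Let $T$ be a
smooth, connected, projective curve, and let $S_0\to T$ be a
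$\PP^1$-bundle with a section $\sigma$.  Let $\rho:S\to S_0$ be a
sequence of blowings up at smooth points of fibers, away from
$\sigma$.  Denote by $\pi:S\to T$ the projection.  Let $F:S\to X$ be a
morphism whose restriction to a general fiber is free of degree $e$.
Set
$$
E=F^*T_X,\qquad K=K_{S/S_0},\qquad L=\sigma^*\OO_S(-\sigma),\qquad
\psi=\deg L.
$$
Denote by $\mf{a}$ the pushforward to $T$ of $T_{S_0/T}(-\sigma)$.  It
is an extension of $\OO_T$ by $L$, so it has rank $2$ and degree $\psi$.

Each fiber of $\pi$ is a reduced tree of rational curves.  Its
\emph{root} is the component not contracted by $\rho$, and its
\emph{tails} are the subtrees attached to the root.  The \emph{depth}
of a component is its distance from the root.  Let $u$ be a local
coordinate on $T$, and let $z$ be a fiber coordinate on $S_0$ with
$\sigma=\{z=\infty\}$.  By induction on $j$, a component $\Gamma$ of
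depth $j$ over $u=0$ has a coordinate of the form
\begin{equation} \label{eq-w}
w=(z-p(u))/u^j.
\end{equation}
In particular $\Gamma$ has multiplicity $j$ in $K$.

For a vector bundle $\mc{E}$ on $S$, denote by $d(\mc{E})$ the degree
of $R\pi_*\mc{E}$.  For the four bundles in the next lemma,
$R^1\pi_*\mc{E}$ is torsion by freeness, so that
$\deg\pi_*\mc{E}=d(\mc{E})+\operatorname{length}R^1\pi_*\mc{E}$.

\begin{lem} \label{lem-RR}
We have
\begin{align*}
d(E(-\sigma))&=\ch_2(E)+\tfrac{e}{2}\psi-\tfrac12c_1(E)\cdot K,\\
d(E(K-\sigma))&=\ch_2(E)+\tfrac{e}{2}\psi+\tfrac12c_1(E)\cdot K.
\end{align*}
If $F$ contracts $\sigma$, these equal $d(E)$ and $d(E(K))$
respectively.
\end{lem}

\begin{proof}
The class $\Theta=\rho^*c_1(T_{S_0/T})$ is numerically $2\sigma$ plus
$\psi$ fibers, and $K_{S/T}=K-\Theta$.  Since $\chi(\OO_S)=\chi(\OO_T)$,
Riemann-Roch gives
$d(\mc{E})=\ch_2(\mc{E})+\frac12c_1(\mc{E})\cdot(\Theta-K)$.  Using
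$K\cdot\Theta=0$, we find that $d(E)$ and $d(E(K))$ equal
$$
\ch_2(E)+c_1(E)\cdot\sigma+\tfrac{e}{2}\psi\mp\tfrac12c_1(E)\cdot K.
$$
Twisting by $-\sigma$ subtracts $c_1(E)\cdot\sigma$ from each.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-two}]
Choose a family of stable maps in $M$, over a smooth projective curve
$T$, that contains a given point of $M$ and has free general member.
Let $S$ be the minimal resolution of its total space.  In each fiber
choose as root a component not contracted by $F$, and contract the
other components to get $S_0$.  Choose a section $\sigma$ that misses
the centers of the blowings up.

The derivative of $F$ along the fibers gives a map
$\mf{a}\to\pi_*E(K-\sigma)$ of bundles of rank $2$.  It is injective on
every fiber, because $F$ is nonconstant on every root.  So it is an
isomorphism.  By Lemma~\ref{lem-RR},
$$
2\psi\ \geq\ \deg\pi_*E(-\sigma)+\deg\pi_*E(K-\sigma)\ \geq\
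2\ch_2(E)+2\psi+\operatorname{length}R^1\pi_*E(-\sigma).
$$
As $\ch_2(E)\geq 0$, it follows that
$$
\ch_2(E)=0,\qquad R^1\pi_*E(-\sigma)=0,\qquad
\pi_*E(-\sigma)=\pi_*E(K-\sigma).
$$
The local section $\partial_zF$ of $\pi_*E(K-\sigma)$ is therefore
regular as a section of $E$.  By \eqref{eq-w} it equals
$u^{-j}\partial_wF$ along a component of depth $j$.  So $F$ contracts
every component of positive depth.  By stability, every map in the
family has irreducible domain.  The vanishing of $R^1\pi_*E(-\sigma)$
now says that every map in the family is free.

A free map of degree $2$ is birational to its image.  Thus $M$ is a
smooth, projective, fine moduli space of dimension $n-1$.  By freeness
the evaluation map from the universal curve to $X$ is smooth, hence
finite \'etale.  If $n\geq 2$ we may take $T\to M$ nonconstant, and
then $F(S)$ is a surface on which $\ch_2(T_X)$ has degree $0$.
\end{proof}

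From here through Lemma~\ref{lem-tangent}, assume that $e\geq 3$ and
that a general map in $M$ is birational to its image.  Denote by $H$
the component of $\Hom(\PP^1,X)$ lying over $M$.  It has dimension
$n+e$.

Fix an embedding $X\subset\PP^N$, and let $a$ be the degree in $\PP^N$
of the maps in $H$.  Denote by $\PP$ the projective space of
$(N+1)$-tuples of binary forms of degree $a$.  Removing the common
factor, we write a point of $\PP$ as a pair $(g,B)$ of a morphism
$g:\PP^1\to\PP^N$ and an effective divisor $B$ with $\deg g+\deg B=a$.
Let $\PP^\circ$ be the open set where $\infty\notin B$ and $B$ is not
a single point of multiplicity $a$.  Denote by $Q$ the normalization
of the closure of $H$ in $\PP^\circ$.  The group
$A=\operatorname{Aut}(\PP^1,\infty)$ acts on $Q$.  Set $Z=[Q/A]$.

\begin{lem} \label{lem-Z}
The action of $A$ on $Q$ has finite stabilizers.  The morphism $Z\to X$
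given by $g(\infty)$ is proper, and the cotangent line of $\PP^1$ at
$\infty$ defines a relatively ample line bundle on $Z$.
\end{lem}

\begin{proof}
Since $Q\to\PP^\circ$ is finite, it suffices to prove this for
$[\PP^\circ/A]\to\PP^N$.  A point over $[1:x_1:\dots:x_N]$ is uniquely
a tuple of polynomials
$$
(h_0,\ x_1h_0+h_1,\ \dots,\ x_Nh_0+h_N)
$$
in $z$, with $h_0$ monic of degree $a$ and $\deg h_i<a$ for $i>0$.  A
unique translation kills the coefficient of $z^{a-1}$ in $h_0$.  The
scalings then act on the remaining coefficients, those of $z^{a-i}$
having weight $i>0$.  These coefficients all vanish exactly when $B$
is a point of multiplicity $a$.  So over this affine chart the quotient
is a product with a weighted projective stack, and the cotangent line
is $\OO(1)$.
\end{proof}

Denote by $D\subset Q$ the union of the components of $\{B\neq 0\}$
that have codimension $1$.  There are an integer $k_0>0$ and an
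$A$-invariant closed subset of $Q$ of codimension $\geq 2$, outside of
which the following hold.
\begin{enumerate}
\item[(a)] Both $Q$ and $D$ are smooth, $D$ equals $\{B\neq 0\}$, and
$D\to\PP$ is unramified.
\item[(b)] The rational map $Q\dashrightarrow R$ is a morphism.
\item[(c)] Analytically near each point of $D$, after extracting a
$k_0$-th root of an equation of $D$, the graphs of the maps in $Q-D$
extend to a family of stable maps to $\PP^1\times X$.
\end{enumerate}
Here (a) follows from normality of $Q$, finiteness of $Q\to\PP^\circ$
and generic smoothness.  Statements (b) and (c) follow from the
valuative criterion of properness.

Let $x\in X$ be very general.  The fiber $Z_x$ has pure dimension
$e-2\geq 1$.  Intersect it with $e-3$ very general divisors in a
sufficiently divisible multiple of the ample class of
Lemma~\ref{lem-Z}, and take a connected component.  By Bertini's
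theorem this is a smooth, proper, stacky curve that misses the excluded
subset and is transverse to $[D/A]$.  It contains a very general point
of $Z$.  Let $T$ be a finite cover of it by a smooth, connected,
projective curve, with ramification index divisible by $k_0$ at every
point over $[D/A]$.

The morphism $T\to Z$ gives a $\PP^1$-bundle $S_0\to T$ with a section
$\sigma$, and a rational map $S_0\dashrightarrow X$.  Complete the
graphs on the fibers to a family of stable maps, and let $S$ be the
minimal resolution of the total space.  This is a family of the form
considered above, with
$$
F(\sigma)=x,\qquad \psi>0.
$$
The logarithmic tangent bundle $T_Q(-\log D)$ is $A$-equivariant, so it
induces a bundle $V$ on $T$.  At a point of $T$ not over $D$, the
corresponding map passes through $x$ and hence is free.  There $Q$
agrees with $\Hom(\PP^1,X)$, and $V$ equals $\pi_*E$.

At a point $t\in T$ over $(g,B)\in D$, the map on the root is $g$.
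There is one tail at each point of $B$, and its degree in $\PP^N$ is
the multiplicity of that point.  Choose a component of a tail that is
not contracted by $F$, and denote its depth by $j_t$.  Set
$J=\sum_tj_t$.

\begin{lem} \label{lem-local}
The bundle $V$ is a subsheaf of $\pi_*E(K)$, and
$$
\deg V\geq\deg\pi_*E(K)-J,\qquad \deg V\geq\deg\pi_*E+J.
$$
\end{lem}

\begin{proof}
We work analytically at a point $t$ over $D$.  Write $\OO=\CC\{u\}$,
and denote by $V_t$, $\Lambda$ and $\Lambda'$ the stalks of $V$,
$\pi_*E(K)$ and $\pi_*E$.  It suffices to show that
$V_t\subset\Lambda$, and that the length $\lambda$ of $\Lambda/V_t$
satisfies
\begin{equation} \label{eq-lengths}
\lambda\leq j_t,\qquad
\operatorname{length}(\Lambda/\Lambda')\geq\lambda+j_t.
\end{equation}

By transversality there are coordinates $(y_0,y)$ on $Q$ such that
$D=\{y_0=0\}$ and a local lift of $T$ is $u\mapsto(u^k,0)$, with $k_0$
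dividing $k$.  Substitute $y_0=u^k$, and write the universal map for
$u\neq 0$ as $f(z,u,y)$.  The module $V_t$ has basis $u\partial_u$,
$\partial_{y_1},\partial_{y_2},\dots$, and $v\in V_t$ is identified with
the meromorphic section $v(f)|_{y=0}$ of $E$.

By (c) there is a family of stable maps over the $(u,y)$-polydisc.
Since it is smooth for $u\neq 0$, its nodes have local equations
$\xi\eta=u^m$.  They can be resolved simultaneously, and the
restriction of the resulting family to $y=0$ is $S$.  So \eqref{eq-w}
holds with parameters: near a general point of a component $\Gamma$ of
depth $j$,
$$
f(z,u,y)=F_\Gamma(w,u,y),\qquad w=(z-p(u,y))/u^j,
$$
with $F_\Gamma$ and $p$ holomorphic.  The chain rule gives
\begin{equation} \label{eq-chain}
v(f)=v(F_\Gamma)-\Bigl(\frac{v(p)}{u^j}+jw\,\frac{v(u)}{u}\Bigr)
\partial_wF_\Gamma,\qquad
\partial_zf=u^{-j}\partial_wF_\Gamma,
\end{equation}
where $v(F_\Gamma)$ is computed with $w$ fixed.  Both expressions have
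a pole of order at most $j$ along $\Gamma$.  Thus $V_t\subset\Lambda$
and $\partial_zf\in\Lambda$.

Next we show that $\Lambda/V_t$ is cyclic.  Let $v\in V_t\cap u\Lambda$,
and let $\bar v$ be the tangent vector to $D$ that it defines at $u=0$.
Since $v(f)$ vanishes on the root, the derivative of $g$ along $\bar v$
is zero.  Over each point of $B$ there is a component $\Gamma$, of some
depth $j\geq 1$, on which $\partial_wF_\Gamma\neq 0$.  The pole of
$v(f)$ along $\Gamma$ has order less than $j$, so $v(p)$ vanishes at
$u=0$ by \eqref{eq-chain}.  But $p(0,y)$ is the position of this point
of $B$.  Thus the derivative of $(g,B)$ along $\bar v$ is zero, and
$\bar v=0$ by (a).  This proves
$$
V_t\cap u\Lambda\ \subset\ \CC\cdot u\partial_u+uV_t.
$$
Hence the kernel of $u$ on $\Lambda/V_t$ has dimension at most $1$, and
$\Lambda/V_t\cong\OO/u^\lambda$.  Moreover, if $\lambda>0$, there is
$v\in V_t\cap u^\lambda\Lambda$ with $v\equiv u\partial_u$ modulo $uV_t$.

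Now let $\Gamma$ be the chosen component, of depth $j=j_t$.  The
section $\partial_zf$ has a pole of order exactly $j$ along $\Gamma$,
which proves \eqref{eq-lengths} if $\lambda=0$.  Suppose $\lambda>0$,
and take $v$ as above.  Modulo $u$ we have $v(F_\Gamma)\equiv 0$ and
$v(u)/u\equiv 1$.  Since $v(p)$ does not depend on $w$, it cannot cancel
the term $jw$ in \eqref{eq-chain}.  Therefore
$$
\lambda-j\ \leq\ \ord_\Gamma v(f)\ =\ \min(\ord_uv(p)-j,\,0).
$$
So $\lambda\leq j$, and $u^\lambda$ divides $v(p)$.  It follows that
$$
\nu=u^{-\lambda}\bigl(v(f)+v(p)\,\partial_zf\bigr)
$$
lies in $\Lambda$.  By \eqref{eq-chain}, the sections $u^\lambda\nu$ and
$u^j\partial_zf$ are regular at a general point of $\Gamma$.  Their
restrictions to $\Gamma$ are $-jw\,\partial_wF_\Gamma$ and
$\partial_wF_\Gamma$, which are linearly independent over $\CC$.  Hence,
for $\alpha,\beta\in\OO$, the section $\alpha\nu+\beta\,\partial_zf$ lies
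in $\Lambda'$ only if $u^\lambda$ divides $\alpha$ and $u^j$ divides
$\beta$.  This proves \eqref{eq-lengths}.
\end{proof}

To treat both halves of Theorem~\ref{thm-main} together, set $\tau=0$
in the first half.

\begin{lem} \label{lem-lower}
Under the hypotheses of Theorem~\ref{thm-main},
$\deg V\geq\frac12(e+\tau e^2)\psi$.
\end{lem}

\begin{proof}
Add the two inequalities of Lemma~\ref{lem-local} and apply
Lemma~\ref{lem-RR}.  The terms $J$ and $c_1(E)\cdot K$ both cancel,
leaving
$$
\deg V\geq\ch_2(E)+\tfrac{e}{2}\psi.
$$
This proves the lemma for $\tau=0$.

Suppose $\tau>0$, so that $X$ is Fano.  By Proposition~\ref{prop-two}
there is no free curve of degree $2$.  So the rational curves of
anticanonical degree $\leq 2$ lie in a proper closed subset
$X'\subset X$, and $x\notin X'$.  Let $t\in T$ lie over $(g,B)\in D$.
Denote by $e_0$ the anticanonical degree of $g$, and by
$e_1,\dots,e_b\geq 1$ those of the tails.  These degrees are constant on
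$D$ near $(g,B)$, and the fiber of $D$ over $x$ has dimension $e-1$.  On
this fiber $g$ is free or constant, so it depends on at most $e_0$
parameters.  A tail of degree $\leq 2$ is attached at a point of the
finite set $g^{-1}(X')$.  Therefore
$$
e_0+e_1+\dots+e_b-1\ \leq\ e_0+\#\{i\geq 1: e_i\geq 3\}.
$$
This forces $b=1$ and $e_1=1$.  So the tail has only one component not
contracted by $F$.  By stability the tail is a chain ending in that
component.

Thus $\rho$ consists of exactly $J$ blowings up, and $c_1(E)$ has degree
$1$ on the total transform of each exceptional curve.  Also
$c_1(E)\cdot\sigma=0$.  So $c_1(E)$ is numerically
$e(\sigma+\pi^*L)-K$, which gives
$$
c_1(E)\cdot K=J,\qquad c_1(E)^2=e^2\psi-J.
$$
By Lemma~\ref{lem-RR} and the second inequality of
Lemma~\ref{lem-local},
$$
\deg V\ \geq\ \ch_2(E)+\tfrac{e}{2}\psi+\tfrac12J\ \geq\
\tfrac12(e+\tau e^2)\psi+\tfrac12(1-\tau)J.
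$$
The last term is nonnegative.
\end{proof}

The upper bound needs two standard facts.

\begin{lem} \label{lem-tangent}
For general $f\in H$, the kernel of $v\mapsto v\wedge df$ on
$H^0(f^*T_X)$ is the subspace $\mf{sl}_2=H^0(T_{\PP^1})$.
\end{lem}

\begin{proof}
Send $f\in H$ to the intersections of its image with a large number of
fixed general hyperplanes.  A general fiber of this rational map is a
finite union of $\operatorname{PGL}_2$-orbits.  By generic smoothness,
its derivative at a general point has kernel $\mf{sl}_2$.  Every $v$
with $v\wedge df=0$ lies in this kernel.
\end{proof}

\begin{lem} \label{lem-orders}
Let $U$ be a finite-dimensional space of sections of a vector bundle on
$\PP^1$.  Denote by $U_j(q)$ the subspace of sections vanishing to order
at least $j$ at $q$.  For general $q$, the sequence
$\dim U_j(q)/U_{j+1}(q)$ is nonincreasing.
\end{lem}

\begin{proof}
Over a dense open set of points $q$, the spaces $U_j(q)$ form vector
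bundles.  A local section of $U_{j+1}$ has the form
$v_q(z)=c(q)(z-q)^{j+1}+\cdots$.  Its derivative with respect to $q$
lies in $U_j(q)$, and the coefficient of $(z-q)^j$ in this derivative
is $-(j+1)c(q)$.  So every leading coefficient that occurs in order
$j+1$ also occurs in order $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Suppose first that a general map in $M$ has degree $k\geq 2$ over its
image.  The image is a free curve of degree $e/k\geq 2$, so
$$
n+e-3\leq(n+e/k-3)+(2k-2).
$$
Thus $e=2k$, and $\tau=0$ by Proposition~\ref{prop-two}.  The degree $k$
covers of a fixed curve form a unirational variety of dimension $2k-2$.
So $s\geq e-2\geq 2$, which implies the theorem in this case.

Now suppose that a general map is birational, and take $T$, $S$ and $V$
as above.  By (b) there are a morphism $\phi:T\to R$ and a generically
surjective map $V\to\phi^*T_R$.  Denote its kernel by $W$.  It has rank
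$s+3$.  Since $\phi(T)$ contains a very general point of $R$, we have
$\deg V/W\leq\deg\phi^*T_R\leq 0$.  By Lemma~\ref{lem-lower},
\begin{equation} \label{eq-lower}
\deg W\geq\tfrac12(e+\tau e^2)\psi.
\end{equation}

By Lemma~\ref{lem-local}, local sections of $W$ are sections of $E$ that
are regular near $\sigma$.  Let $W_j\subset W$ consist of those
vanishing to order at least $j$ along $\sigma$.  Since $F(\sigma)=x$,
there are injections
\begin{equation} \label{eq-graded}
W_j/W_{j+1}\hookrightarrow T_xX\otimes L^{\otimes j}.
\end{equation}
We will use repeatedly that a subsheaf of rank $m$ of a direct sum of
copies of $L^{\otimes j}$ has degree at most $mj\psi$.

The fiber of $W$ at a general point of $T$ is a subspace
$U\subset H^0(f^*T_X)$ containing $\mf{sl}_2$.  By
Lemma~\ref{lem-tangent}, the space $U\wedge df$ has dimension $s$.
Denote by $m_j$ and $r_j$ the dimensions of the graded pieces of $U$ and
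of $U\wedge df$ for the order of vanishing at $\infty$.  The map
$H\dashrightarrow R$ is $\operatorname{PGL}_2$-invariant and $f$ is
general in $H$, so $\infty$ is a general point of the domain.  Thus
$df(\infty)\neq 0$, and both sequences are nonincreasing by
Lemma~\ref{lem-orders}.  Set $r=\sum_{j\geq 1}r_j=s-r_0$.

The action of $A$ gives an inclusion $\mf{a}\subset W_1$.  This is a
subbundle, because the stabilizers are finite.  So $W_1/\mf{a}$ is
locally free, and $v\mapsto v\wedge dF$ embeds it in the sheaf of
sections of $\bigwedge^2E\otimes\omega_{S/T}$ near $\sigma$.  At a
general point of $T$ the image consists of all elements of $U\wedge df$
vanishing at $\infty$.  Indeed, if $v\wedge df$ vanishes at $\infty$, we
can subtract an element of $\mf{sl}_2$ to make $v$ vanish there.
Filtering by order of vanishing along $\sigma$, we get graded pieces of
rank $r_j$, for $j\geq 1$, that embed in
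$\bigwedge^2T_xX\otimes L^{\otimes(j+1)}$.  Also $\deg W/W_1\leq 0$ by
\eqref{eq-graded}, and $\deg\mf{a}=\psi$.  Since the $r_j$ are
nonincreasing,
$$
\deg W\ \leq\ \Bigl(1+\sum_{j\geq 1}(j+1)r_j\Bigr)\psi\ \leq\
\bigl(1+2+\dots+(r+1)\bigr)\psi.
$$
Comparing with \eqref{eq-lower} and dividing by $\psi>0$,
\begin{equation} \label{eq-r}
e+\tau e^2\leq(r+1)(r+2).
\end{equation}
As $e\geq 3$, this gives $r\geq 1$.  Then $r_0\geq 1$, so $r\leq s-1$ and
\begin{equation} \label{eq-s}
e+\tau e^2\leq s(s+1).
\end{equation}
This is the required inequality if $s\leq 3$.  For every $s$ it implies
$s>\sqrt e-\frac12$ and, because $\tau\leq 1$, also
$s\geq\sqrt\tau\,e$.

Finally let $s\geq 3$.  The $r_j$ are nonincreasing with sum $s$, so
$r_j=0$ for $j\geq s$.  If $v\in U$ vanishes to order at least $s$ at
$\infty$, then $v\wedge df=0$.  So $v$ is a vector field on $\PP^1$ with
a triple zero, and $v=0$.  Therefore $m_j=0$ for $j\geq s$.  The
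partition $(l_1,l_2,\dots)$ conjugate to $(m_0,m_1,\dots)$ has sum $s+3$
and parts at most $s$.  By \eqref{eq-graded} and convexity,
$$
\deg W\ \leq\ \sum_jjm_j\,\psi\ =\ \sum_i\binom{l_i}{2}\psi\ \leq\
\Bigl(\binom{s}{2}+\binom{3}{2}\Bigr)\psi.
$$
With \eqref{eq-lower} this gives $e+\tau e^2\leq s(s-1)+6$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-surf}]
Let $f:\PP^1\to X$ be the normalization of a free rational curve, and
let $M$ be the component containing $[f]$.  If $M$ is uniruled, then by
specialization some rational curve in $M$ passes through $[f]$.  Near
$[f]$ the space $M$ is a fine moduli space of birational maps with
irreducible domain.  By Tsen's theorem the family over this rational
curve is a rational surface.  The closure of its image is a unirational,
hence rational, surface containing $f(\PP^1)$.

If $M$ is not uniruled, then $e=2$ by Theorem~\ref{thm-main}.  By
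Proposition~\ref{prop-two} the universal curve $\mc{C}$ is finite
\'etale over $X$.  A curve of $M$ through a very general point $x$ lifts
through every preimage of $x$ in $\mc{C}$.  Each lift is a fiber of
$\mc{C}\to M$, since $M$ is not uniruled.  Distinct fibers have distinct
images, and the curve is smooth at $x$.  So $x$ has only one preimage,
and $\mc{C}\cong X$.
\end{proof}

\section{Examples} \label{sec-ex}

The two constructions here are from \cite{dJS}.  Further examples are
in \cite{AC}.

Let $Y\subset\PP^N$ be a smooth complete intersection of type
$(d_1,\dots,d_c)$ and dimension $\geq 2$, with hyperplane class $h$.
Then
$$
c_1(T_Y)=\Bigl(N+1-\sum d_i\Bigr)h,\qquad
2\ch_2(T_Y)=\Bigl(N+1-\sum d_i^2\Bigr)h^2.
$$
If $\sum d_i^2\leq N$, Theorem~\ref{thm-main} gives
$s\geq a\sqrt{N+1-\sum d_i^2}$ for every component of free curves of
degree $a$ on every such $Y$.

Next let $Y$ be any projective manifold with an ample class $h$, and let
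$m>0$.  Let $X$ be the $\PP^1$-bundle obtained by completing the total
space of $\OO_Y(mh)$.  The zero section $D_0$ and the section at
infinity $D_\infty$ are disjoint, $D_0-D_\infty=mh$, and
$c_1(T_{X/Y})=D_0+D_\infty$.  Omitting pullbacks,
\begin{equation} \label{eq-bundle}
c_1(T_X)=2D_0+c_1(T_Y)-mh,\qquad 2\ch_2(T_X)=2\ch_2(T_Y)+m^2h^2.
\end{equation}
The divisor $D_0$ is nef and relatively ample.  So $X$ is Fano if
$c_1(T_Y)-mh$ is ample.

\section{The theorem is nearly sharp} \label{sec-sharp}

The example below adapts the $\PP^1$-bundle over a cubic fourfold in
\cite[Section 4]{dJS}.

\begin{proof}[Proof of Proposition~\ref{prop-sharp}]
Let $m$ be the least positive integer with $e\leq m(m+1)$, and set
$k=e-m$.  Then $m\geq 2$ and $k\leq m^2$.  Also $k>m$: for $m=2$ because
$e\geq 5$, and for $m\geq 3$ because $e>m(m-1)\geq 2m$.

Let $Y\subset\PP^{3k-1}$ be a general intersection of $k$ quadrics.  It
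has dimension $2k-1$, with $c_1(T_Y)=kh$ and $2\ch_2(T_Y)=-kh^2$.  Let
$X$ be the completion of the total space of $\OO_Y(m)$.  By
\eqref{eq-bundle},
$$
c_1(T_X)=2D_0+(k-m)h,\qquad 2\ch_2(T_X)=(m^2-k)h^2.
$$
So $X$ is Fano and $\ch_2(T_X)$ is nef.

The lines in $Y$ through a given point are cut out by $2k$ equations in
$\PP^{3k-2}$, so lines cover $Y$.  The scheme of lines in $Y$ is the
zero locus in $\operatorname{Grass}(2,3k)$ of a general section of
$(\operatorname{Sym}^2\mc{S}^\vee)^{\oplus k}$, where $\mc{S}$ is the
tautological subbundle.  It is smooth of dimension $3k-4$, and its
canonical bundle is trivial by adjunction.  Let $R$ be a component whose
lines cover $Y$.  Then $R$ is not uniruled.

Consider pairs consisting of a line $\ell$ in $R$ and a section of
$\OO_\ell(m)$.  They form a vector bundle of rank $m+1$ over $R$.  Each
pair is a rational curve in $X$ of anticanonical degree $k+m=e$, and
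this curve is free if $\ell$ is general.  The family has dimension
$3k+m-3=\dim X+e-3$, so it is dense in a component $M$.  The MRC
quotient of $M$ is $R$.  Therefore $s=m+1$.
\end{proof}

Denote by $s_0(e)$ the least positive integer $s$ with $e\leq s(s-1)$.
For $e\geq 5$, Theorem~\ref{thm-main} and Proposition~\ref{prop-sharp}
show that the minimum of $s$, over all $X$ with $\ch_2(T_X)$ nef and all
$M$ of degree $e$, is $s_0(e)$ or $s_0(e)-1$.  It is $s_0(e)$ except
possibly when $e=m(m-1)+i$ with $1\leq i\leq 6$, and these integers have
density zero.  The same holds if $X$ is required to be Fano.  For $e=3$
and $e=4$ the theorem gives $s\geq 2$.  This is attained by lines in
$\PP^2$ and by double covers of $\PP^1$.

\section{Speculation} \label{sec-spec}

Is $e\leq s(s-1)$ for every $e\geq 5$?  For multiple covers this follows
from $s\geq e-2$.  For birational curves it follows from \eqref{eq-r}
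when $r_0\geq 2$.  Since $r_0+1$ is the dimension of the subvariety of
$X$ swept out by a general MRC fiber, the only open case is the one
where that subvariety is a surface.

De Jong and Starr ask whether $M$ is rationally connected when $X$ is
Fano and $\ch_2(T_X)$ has positive degree on every surface.  This would
mean $s=n+e-3$.  When $\ch_2(T_X)$ is positive in the sense of
Definition~\ref{defn-1}, Theorem~\ref{thm-main} gives the predicted
order of growth in $e$, but with slope $\sqrt\tau$ in place of $1$.  We
do not settle their question.

\end{document}
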